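\documentclass[12pt,british]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{R}P^2}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Lower central series of surface braid groups\\ on two strands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the $2$-strand braid group of a compact orientable surface of positive genus, we determine the second lower central quotient and show that all later ones are elementary Abelian $2$-groups. We compute their ranks in every degree for the one-holed torus, up to degree six in every genus at least two, and asymptotically in general. We also settle the remaining cases of the question of where the lower central series of a partitioned surface braid group stops.
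\end{abstract}

\section{Introduction}

Let $\Sigma_{g,m}$ be the compact, connected, orientable surface of genus $g$ with $m\geq 0$ boundary components. The \emph{braid group} $B_n(\Sigma)$ of a surface $\Sigma$ is the fundamental group of the space of $n$-element subsets of its interior. Ordering the points gives the \emph{pure braid group} $P_n(\Sigma)$. The \emph{lower central series} of a group $G$ is given by $\Gamma_1(G)=G$ and $\Gamma_{k+1}(G)=[G,\Gamma_k(G)]$, where $[u,v]=uvu^{-1}v^{-1}$. It \emph{stops at} $\Gamma_k$ if $k$ is the least index with $\Gamma_k(G)=\Gamma_{k+1}(G)$.

For $g\geq 1$ and $n\geq 3$, Bellingeri, Gervais and Guaschi~\cite{BGeG} proved that the series of $B_n(\Sigma_{g,m})$ stops at $\Gamma_3$, and that $\Gamma_2/\Gamma_3$ is $\Z_{n-1+g}$ if $m=0$ and $\Z$ otherwise. The case $n=1$ is due to Witt and Labute~\cite{Lab}. For $n=2$, the quotients were computed in~\cite{BGeG} for the torus only. Bardakov and Bellingeri~\cite{BB} then showed that $B_2(\Sigma_{g,m})$ is residually nilpotent, and Darn\'e, Palmer and Souli\'e~\cite{DPS} that its series never stops. Bellingeri, Gon\c{c}alves and Guaschi~\cite[Section~2.1]{BGoG} proved that $\Gamma_2/\Gamma_3$ is a non-trivial quotient of $\Z_2^{2g}\oplus\Z_{g+1}$ when $m=0$, and posed the computation of the lower central quotients for $g\geq 2$ as an open problem. Some finite quotients of these groups have recently been counted in~\cite{AMP}.

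This paper is mainly concerned with the case $n=2$. Let $h$ be the rank of $H_1(\Sigma_{g,m})$, so that $h=2g$ if $m=0$ and $h=2g+m-1$ otherwise. Put $\eps=1$ if $m=0$ and $\eps=0$ otherwise. The ranks $\ell_j$ of the lower central quotients of $\pi_1(\Sigma_{g,m})$ are given by $\prod_{j\geq 1}(1-s^j)^{\ell_j}=1-hs+\eps s^2$. For $k\geq 3$, set
\[
M_k=h+\sum_{2\leq j\leq (k+1)/2}\ell_j+\sum_{2\leq j\leq k/2}\ell_j .
\]
For a fixed value of $\eps$, this is a polynomial in $h$ of degree $\lceil k/2\rceil$.

\begin{thm}\label{th:main}
Let $g\geq 1$ and $m\geq 0$, and write $\Gamma_k=\Gamma_k(B_2(\Sigma_{g,m}))$. Then:
\begin{enumerate}[(a)]
\item $\Gamma_2/\Gamma_3\cong\Z_2^{2g}\oplus\Z_{g+1}$ if $m=0$, and $\Gamma_2/\Gamma_3\cong\Z_2^{h}\oplus\Z$ if $m\geq 1$.
\item For all $k\geq 3$, $\Gamma_k/\Gamma_{k+1}\cong\Z_2^{R_k}$ for some integer $R_k\geq M_k+\eps$.
\item If $g\geq 2$, then for $k=3,4,5,6$ the difference $R_k-M_k-\eps$ equals respectively
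\[
0,\qquad h,\qquad h+1,\qquad h(h+3)/2 .
\]
\item Let $k\geq 6$, and put $c_k=1/2$ if $k$ is even and $c_k=1$ if $k$ is odd. For $g\geq k$,
\[
R_k=M_k+c_k\,h^{\lfloor k/2\rfloor-1}+O\bigl(h^{\lfloor k/2\rfloor-2}\bigr),
\]
where the implied constant depends only on $k$.
\item The growth rate $\rho=\limsup_k R_k^{1/k}$ satisfies $\sqrt h\leq\rho\leq\sqrt h+2$. If $m=0$, then $\rho^2=2g+O(\log g)$ as $g\to\infty$.
\end{enumerate}
\end{thm}

For a closed surface of genus $g\geq 2$, part~(c) reads
\begin{align*}
R_3&=2g^2+g, & R_5&=(8g^3+12g^2-2g)/3,\\
R_4&=4g^2+2g-1, & R_6&=(16g^3+18g^2-7g-3)/3 .
\end{align*}
In genus $2$ these ranks are $10$, $19$, $36$ and $61$. For the one-holed torus we obtain all of the quotients.

\begin{thm}\label{th:torus}
Let $\mu$ be the M\"obius function, and let $L_1=1$, $L_2=3$, $L_3=4,\ldots$ be the Lucas numbers. For $B_2(\Sigma_{1,1})$ and all $k\geq 3$,
\[
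R_k=-3+\sum_{j=1}^k\frac1j\sum_{d\mid j}\mu\Bigl(\frac jd\Bigr)\bigl(2^d+(-1)^d+L_d\bigr).
\]
\end{thm}

These results do not solve the problem of~\cite{BGoG} completely. For $g\geq 2$ and $k\geq 7$ we have no exact formula for $R_k$, only parts~(b), (d) and~(e) of Theorem~\ref{th:main}. The same is true for $g=1$, $m\geq 2$ and $k\geq 3$, where only~(b) and~(e) apply.

The stopping theorem of~\cite{BGeG} was extended in~\cite{DPS} to all surfaces and to the \emph{partitioned} braid groups, such as the preimage $B_{p,n}(\Sigma)$ of $S_p\times S_n$ in $B_{p+n}(\Sigma)$. For surface braids, three families were not fully decided there. It was left open whether the series of $B_{2,n}(\RP)$ stops for $n\geq 3$. For $B_{2,n}(\Sph)$ and $B_{1,n}(\RP)$, the stopping index was found up to an error of one, and its exact value was conjectured. We settle all three, and confirm the conjectured values. Let $v_2$ denote the $2$-adic valuation.

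\begin{thm}\label{th:part}
Let $n\geq 3$. Then:
\begin{enumerate}[(a)]
\item The lower central series of $B_{2,n}(\RP)$ does not stop.
\item That of $B_{2,n}(\Sph)$ stops at $\Gamma_{v_2(n)+2}$, and that of $B_{1,n}(\RP)$ stops at $\Gamma_{v_2(n)+3}$. In both cases, every non-trivial quotient $\Gamma_k/\Gamma_{k+1}$ with $k\geq 2$ has order~$2$.
\end{enumerate}
\end{thm}

Section~\ref{sec:free} recalls Lazard's filtrations of free groups. In Section~\ref{sec:two}, we compare the lower central series of $B_2(\Sigma_{g,m})$ with an explicit filtration of the Lie ring of $P_2(\Sigma_{g,m})$. The term $M_k$ arises there from the quotient $\pi_1(\Sigma_{g,m})\wr\Z_2$. Wreath product quotients with Abelian base are one of the main tools of~\cite{DPS}. The proof of Theorem~\ref{th:main} is completed in Section~\ref{sec:ranks}, and Theorems~\ref{th:torus} and~\ref{th:part} are proved in Sections~\ref{sec:torus} and~\ref{sec:part}.

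\section{Weighted filtrations of free groups}\label{sec:free}

We write $k_+=\max(k,0)$, and $G^e$ for the subgroup generated by the $e$th powers in $G$. The \emph{lower $2$-central series} is given by $\lambda_1(G)=G$ and $\lambda_{k+1}(G)=[G,\lambda_k(G)]\,\lambda_k(G)^2$.

Let $F$ be a free group with a finite basis, each element of which has a positive integer weight. The weight $\wt(c)$ of an iterated commutator $c$ is the sum of the weights of its entries. Embed $F$ in a ring of non-commutative power series over $\Z$ by $x\mapsto 1+X$. Give $X$ the weight of $x$, give the integer $2$ weight~$1$, and let $F_k$ be the set of $u\in F$ such that $u-1$ has weight at least $k$. The following facts are due to Lazard~\cite{Laz1,Laz2}.
\begin{enumerate}[(F1)]
\item $[F_i,F_j]\subseteq F_{i+j}$ and $F_k^2\subseteq F_{k+1}$. If all the weights are $1$, then $F_k=\lambda_k(F)$.
\item Write $u\in F$ modulo $\Gamma_N(F)$ as an ordered product $\prod c^{e_c}$ of basic commutators of length less than $N$. Then $u\in F_k\Gamma_N(F)$ if and only if $\wt(c)+v_2(e_c)\geq k$ for all $c$. In particular, $\dim F_k/F_{k+1}$ is the number of basic commutators of weight at most~$k$.
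\item If an endomorphism $\varphi$ satisfies $\varphi(x)x^{-1}\in F_{\wt(x)+1}$ for every basis element $x$, then $\varphi(u)u^{-1}\in F_{k+1}$ for all $u\in F_k$.
\end{enumerate}
If $2$ is given weight $0$ instead, one obtains the \emph{weighted lower central series}. Its graded Lie ring is free on the weighted basis, and (F3) holds for it too.

\begin{lem}\label{lem:strict}
Suppose that all the weights equal $w$. Let $G$ be a quotient of $F$ whose lower central quotients are torsion free, and let $G_k$ be the image of $F_k$. Then $G_k\cap\Gamma_n(G)$ is the image of $F_k\cap\Gamma_n(F)$. Each of its elements is congruent modulo $\Gamma_{n+2}(G)$ to
\[
u_n^{2^{(k-wn)_+}}u_{n+1}^{2^{(k-wn-w)_+}}\qquad\text{with } u_i\in\Gamma_i(G).
\]
\end{lem}

\begin{proof}
Put $e=2^{(k-wi)_+}$. By (F1) and (F2), an element of $F_k\cap\Gamma_i(F)$ has the form $u^eu'$ with $u\in\Gamma_i(F)$ and $u'\in F_k\cap\Gamma_{i+1}(F)$. Suppose that its image lies in $\Gamma_{i+1}(G)$. By torsion freeness, $u$ has the same image as some $u_0\in\Gamma_{i+1}(F)$, and $u_0^eu'\in F_k\cap\Gamma_{i+1}(F)$. The first statement follows by induction on $i$. The second follows by applying the decomposition for $i=n$ and $i=n+1$.
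\end{proof}

\section{Braid groups on $2$ strands}\label{sec:two}

In Sections~\ref{sec:two}--\ref{sec:torus} we fix $\Sigma=\Sigma_{g,m}$ with $g\geq1$, and write $B=B_2(\Sigma)$, $P=P_2(\Sigma)$, $\pi=\pi_1(\Sigma)$, $\Gamma_k=\Gamma_k(B)$ and $P^{(n)}=\Gamma_n(P)$. In these sections the letter $n$ denotes a degree.

\subsection{The second quotient and the exponent of the later ones}

Let $X=\{a_1,b_1,\ldots,a_g,b_g,z_1,\ldots,z_{m-1}\}$, a set of $h$ letters. We call $\{a_i,b_i\}$ the $i$th \emph{handle}. Let $H$ be the free Abelian group on $X$. Let $\omega$ be the alternating form on $H$ for which $\omega(a_i,b_i)=1$ and two letters are orthogonal unless they form a handle.

By~\cite{B}, in the form given in~\cite[Section~3]{BGeG}, $B$ is generated by $X$ and the half twist $\sigma$, with the following relations, where $t=\sigma^2$:
\begin{gather}
(x\sigma)^2=(\sigma x)^2\quad\text{for } x\in X,\label{eq:r1}\\
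a_i\sigma b_i=\sigma b_i\sigma a_i\sigma,\quad\text{equivalently}\quad[\sigma^{-1}a_i\sigma,b_i]=b_itb_i^{-1},\label{eq:r2}\\
[x,\sigma^{-1}x'\sigma]=1\quad\text{for each pair $\{x,x'\}$ other than a handle, in one order,}\label{eq:r3}\\
\textstyle\prod_{i=1}^g[a_i^{-1},b_i]=t\quad\text{if } m=0.\label{eq:r4}
\end{gather}
The elements of $X$ move only the first strand. Forgetting this strand gives a surjection $P\to\pi$. Its kernel $K$ is free, with basis $X\cup\{t\}$ if $m\geq1$ and basis $X$ if $m=0$. Killing $t$ gives a surjection $B\to\pi\wr\Z_2$. Note that $B/\Gamma_2\cong H\oplus\Z_2$.

\begin{prop}\label{prop:exp}
Theorem~\ref{th:main}(a) holds, and $\Gamma_k^2\subseteq\Gamma_{k+1}$ for all $k\geq 3$.
\end{prop}

\begin{proof}
We work in the graded Lie ring of $B$, where $2\sigma=0$. Relations~\eqref{eq:r2} and~\eqref{eq:r3} give $[x,x']=\omega(x,x')t$ in degree~$2$. So $\Gamma_2/\Gamma_3$ is generated by $t$ and the elements $y_x=[x,\sigma]$, and $2y_x=0$. If $m=0$, then \eqref{eq:r4} gives $(g+1)t=0$. This is the upper bound of~\cite{BGoG}.

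For the lower bound we use two quotients of $B$ of class~$2$. In $(H/2H)\wr\Z_2$, the element $t$ is trivial and the $y_x$ are independent over $\Z_2$. The second quotient is the Heisenberg group of~\cite{BGeG}, that is, the central extension of $H$ by the cyclic group $\langle\sigma\rangle$ in which $[x,x']=\sigma^{2\omega(x,x')}$. Here $\sigma$ has order $2g+2$ if $m=0$, and infinite order otherwise. In this group the $y_x$ are trivial. This proves~(a).

In degree $3$, every bracket involving $\sigma$ or some $y_x$ is killed by $2$. By~\eqref{eq:r1}, $x$ commutes with $\sigma x\sigma=x[x^{-1},\sigma]t$, so $[x,t]=[x,y_x]$ is killed by $2$ as well. Thus $2$ kills degree~$3$, and hence every higher degree.
\end{proof}

\subsection{The Lie ring of the pure braid group}

Let $\fp=\bigoplus_n\fp_n$ and $\fs=\bigoplus_n\fs_n$ be the graded Lie rings of the lower central series of $P$ and $\pi$. By~\cite{Lab}, $\fs$ is torsion free, and is the quotient of the free Lie ring on $X$ by the relation $\eps\Omega=0$, where $\Omega=\sum_i[a_i,b_i]$.

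Conjugation by $\sigma$ induces an involution $\tau$ of $\fp$. For $x\in H\subseteq\fp_1$, put $\bar x=\tau x$ and $\delta_x=x+\bar x$. By~\eqref{eq:r2}, $t\in P^{(2)}$, and we also write $t$ for its class in $\fp_2$. For $x\in X$, the class $\delta_x$ is represented by the braid $(x\sigma)^2$, which we denote by $\delta_x$ too. This braid commutes with $\sigma$ by~\eqref{eq:r1}, and so with $t$. The group $P$ is generated by $X$, $t$ and the $\delta_x$. Relations~\eqref{eq:r1}--\eqref{eq:r3} and their images under $\tau$ give
\begin{equation}\label{eq:lie}
[\bar x,x']=\omega(x,x')\,t,\qquad[\delta_x,t]=0\qquad(x,x'\in H).
\end{equation}

Let $T$ be the free associative ring on $X$. The next lemma is standard (compare~\cite{FR,NTU}). We include its proof so as to cover all values of $m$.

\begin{lem}\label{lem:lie}
The ring $\fp$ is torsion free. The kernel $\fk$ of the map $\fp\to\fs$ that forgets the first strand is the free Lie ring on $X\cup\{t\}$ if $m\geq 1$. If $m=0$, it is the free Lie ring on $X$, and $t=-\Omega$. The kernel $\fn$ of $\fp\to\fs\times\fs$ is the ideal of $\fk$ generated by $t$, and $w\mapsto\ad(w)t$ identifies $T/(\eps\Omega)$ with $\fn/[\fn,\fn]$.
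\end{lem}

\begin{proof}
Let $K^{(n)}$ be the weighted lower central series of $K$, where $X$ has weight $1$ and $t$ has weight $2$. Clearly $K^{(n)}\subseteq P^{(n)}$. The group $P$ acts on $K/\langle\!\langle t\rangle\!\rangle=\pi$ by inner automorphisms, and sends $t$ to conjugates of $t$ in $K$. By (F3), $[P,K^{(i)}]\subseteq K^{(i+1)}$, and the three subgroups lemma gives $[P^{(n)},K^{(i)}]\subseteq K^{(i+n)}$. No non-zero element of a free Lie ring commutes with two distinct generators, so $K\cap P^{(n)}=K^{(n)}$. This identifies $\fk$, and the assertions on $\fp$ and on the ideal $\fn$ follow. The description of $\fn/[\fn,\fn]$ is Lazard elimination if $m\geq 1$, and is proved in~\cite{Lab} if $m=0$.
\end{proof}

We shall therefore write elements of $\fn/[\fn,\fn]$ as combinations of words in $X$. By~\eqref{eq:lie}, an element of $\fp$ with image $(v,v')$ in $\fs\times\fs$ acts on $\fn/[\fn,\fn]$ by
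\begin{equation}\label{eq:action}
w\longmapsto vw-wv',\qquad\text{and}\qquad\tau(x_1\cdots x_r)=(-1)^rx_r\cdots x_1 .
\end{equation}
In degrees at most $4$ we have $[\fn,\fn]=0$.

Now give each $x\in X$ weight $1$ and each $\delta_x$ weight $2$. Let $\Phi_k\subseteq\fp$ be spanned by the elements $2^jc$, where $c$ is a Lie monomial in these generators and $\wt(c)+j\geq k$. Then $[\Phi_i,\Phi_j]\subseteq\Phi_{i+j}$, $\fp_n\subseteq\Phi_n$ and $t\in\Phi_2$. Since $x-\tau x=2x-\delta_x$, we also have $(1-\tau)\Phi_k\subseteq\Phi_{k+1}$.

Let $D_d$ be spanned by the monomials with at most $d$ entries in $X$, the other entries being of the form $\delta_x$. Then
\[
\Phi_k\cap\fp_n=\sum_{d\geq 0}2^{(k-2n+d)_+}(D_d\cap\fp_n).
\]
We have $D_1=D_0+E$, where $E\subseteq\fk$ is spanned by the elements
\[
e(w,x)=[\delta_{x_1},[\delta_{x_2},\ldots,[\delta_{x_r},x]\ldots]],\qquad w=x_1\cdots x_r,\quad x\in X .
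\]
In $\fs\times\fs$, the image of $D_0$ is the diagonal and that of $E$ is $\fs\times0$. If $m=0$, then
\begin{equation}\label{eq:euler}
\textstyle\sum_i[\delta_{a_i},\delta_{b_i}]=(2g-2)\,t,
\end{equation}
which is central in $D_0$. So for every $m$, the subring $D_0$ maps injectively to $\fs$ in degrees $n\geq 3$, that is, $D_0\cap\fk_n=0$. Since $(1+\tau)E\subseteq D_0$, it follows that
\begin{equation}\label{eq:anti}
D_1\cap\fn_n=E\cap\fn_n\subseteq\Ker(1+\tau)\qquad(n\geq 3).
\end{equation}
Moreover $D_d=D_0+E+(D_d\cap\fn)$ for $d\geq 1$, and $\fp/\fn$ is torsion free. Hence
\begin{equation}\label{eq:cap}
\Phi_k\cap\fn_n=\sum_{d\geq 1}2^{(k-2n+d)_+}(D_d\cap\fn_n)\qquad(n\geq 3).
\end{equation}

\subsection{Comparison with the lower central series of $B$}

For $k\geq 3$, let $V_{k,n}$ be the image of $\Gamma_k\cap P^{(n)}$ in $\fp_n$, and put $N_{k,n}=V_{k,n}\cap\fn_n$. Since $P^{(k+1)}\subseteq\Gamma_{k+1}\subseteq\Gamma_k\subseteq P$, we have
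\begin{equation}\label{eq:order}
2^{R_k}=\prod_{n\geq 1}[V_{k,n}:V_{k+1,n}].
\end{equation}
Let $\pi_k\subseteq\pi$ be the image of the filtration of the free group on $X$ in which every letter has weight~$2$. The following proposition is the main step in the proof of Theorem~\ref{th:main}.

\begin{prop}\label{prop:compare}
For all $k,n\geq 3$,
\[
\Phi_k\cap\fp_n\ \subseteq\ V_{k,n}\ \subseteq\ (\Phi_k\cap\fp_n)+2^{(k-2n+3)_+}\fp_n .
\]
In particular, if $\fp_n\subseteq D_3$ then $V_{k,n}=\Phi_k\cap\fp_n$.
\end{prop}

\begin{proof}
The element $x-\bar x=2x-\delta_x$ is the class of $[x,\sigma]\in\Gamma_2$. Give it weight $2$. A monomial of degree $n\geq3$ and weight $i$ in the $x$ and the $x-\bar x$ is the class of a commutator in $\Gamma_i\cap P^{(n)}$. As $i\geq 3$, the $2^j$th power of this commutator lies in $\Gamma_{i+j}$ by Proposition~\ref{prop:exp}. Substituting $\delta_x=2x-(x-\bar x)$ gives the first inclusion.

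For the second we may suppose that $k\geq 2n-2$. Let $F$ be free on symbols $x$ of weight~$1$ and $\delta_x$, $t$ of weight~$2$, and let $P_k$ be the image of $F_k$ in $P$. Conjugation by $\sigma$ lifts to the endomorphism of $F$ that fixes $t$ and the $\delta_x$ and sends $x$ to $x^{-1}\delta_xt^{-1}$. By (F1) and (F3), $[B,P_i]\subseteq P_{i+1}$ for all $i$, so $\Gamma_k\subseteq P_k$.

Let $\gamma\in\Gamma_k\cap P^{(n)}$, and lift it to $F_k$. The retraction of $F$ onto the subgroup $F^\delta$ generated by the $\delta_x$ preserves the filtration. So the lift has the form $u\kappa$, where $u\in F^\delta_k$, and $\kappa\in F_k$ is killed by the retraction. We treat these factors in turn, using the normal subgroup
\[
J=\prod_{i<n}\bigl(P^{(i)}\bigr)^{2^{k-2i+1}}.
\]

Expand $\kappa$ as in (F2). Every basic commutator $c$ that occurs involves $t$ or a letter of $X$. If $c$ has length $i$ when $t$ is counted twice, then it maps into $P^{(i)}$ and $\wt(c)\leq 2i-1$. So modulo $P^{(n+1)}$, the image of $\kappa$ is the product of an element of $J$ and an element of $P^{(n)}$ whose class lies in $\Phi_k$.

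The projection $P\to\pi$ kills $\kappa$ and sends the $\delta_x$ to the standard generators. So $u$ maps into $\pi_k\cap\Gamma_n(\pi)$. By Lemma~\ref{lem:strict}, $u=u_1r$, where $u_1\in F^\delta_k\cap\Gamma_n(F^\delta)$, and $r\in F^\delta_k$ is trivial in $\pi$. The class of $u_1$ in $\fp_n$ lies in $\Phi_k$ by (F2). If $m\geq 1$, then $r=1$.

If $m=0$, then $r$ is a product of conjugates of $r_0^{\pm1}$, where $r_0=\prod_i[\delta_{a_i}^{-1},\delta_{b_i}]$. Let $e$ be the sum of the exponents. Applying (F2) to the commutators of length $2$ shows that $2^{k-4}$ divides $e$. The image of $r_0$ in $P$ lies in the free group $K$ and commutes with $t$. Now $t$ is not a proper power in $K$, since its class in $\fk_2$ is primitive. So this image is a power of $t$, and it equals $t^{2-2g}$ by~\eqref{eq:euler}. Hence $r$ maps to $t^{(2-2g)e}\in(P^{(2)})^{2^{k-3}}\subseteq J$.

Put $q=2^{k-2n+3}$. It remains to show that the class in $\fp_n$ of any $\gamma'\in J\cap P^{(n)}$ is divisible by $q$. The factors of $J$ with $i\leq n-2$ lie in $\lambda_{k-n+3}(P)$. As $n\geq 3$, the group $P^{(n-1)}/P^{(n+1)}$ is Abelian. So $\gamma'\equiv\gamma_1v^q$ modulo $P^{(n+1)}$, with $v\in P^{(n-1)}$ and $\gamma_1\in\lambda_{k-n+3}(P)\cap P^{(n-1)}$. By Lemma~\ref{lem:strict} with $w=1$, the element $\gamma_1$ is a $q$th power in $P^{(n-1)}/P^{(n+1)}$. Therefore so is $\gamma'$. Its $q$th root lies in $\fp_n$, because $\fp_{n-1}$ is torsion free.
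\end{proof}

The argument for~\eqref{eq:cap} still applies if $D_d$ is replaced by $\fp$ for all $d\geq 2$. So Proposition~\ref{prop:compare} gives
\begin{equation}\label{eq:upper}
N_{k,n}\subseteq2^{(k-2n+1)_+}(E\cap\fn_n)+2^{(k-2n+2)_+}\fn_n\qquad(k,n\geq 3).
\end{equation}

\begin{prop}\label{prop:count}
For all $k\geq 3$,
\[
R_k=M_k+\eps+\sum_{n\geq 3}\log_2[N_{k,n}:N_{k+1,n}].
\]
In particular, Theorem~\ref{th:main}(b) holds.
\end{prop}

\begin{proof}
We first find the image of $V_{k,n}$ in $\fs_n\times\fs_n$. For $k\geq 2$, let
\[
W_k=\{(u,v)\in\pi_k\times\pi_k : uv^{-1}\in\pi_{k+1}\}.
\]
These subgroups are normal in $\pi\wr\Z_2$, and the quotient by $W_2$ is Abelian. We have $[\pi\times\pi,W_k]\subseteq\pi_{k+2}\times\pi_{k+2}\subseteq W_{k+1}$. Also $[\sigma,(u,v)]=(vu^{-1},uv^{-1})\in W_{k+1}$ for $(u,v)\in W_k$, since $\pi_{k+1}^2\subseteq\pi_{k+2}$. So $\Gamma_k$ maps into $W_k$. By Lemma~\ref{lem:strict}, the image of $V_{k,n}$ is contained in
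\[
Q_{k,n}=2^{(k-2n)_+}\Delta_n+2^{(k-2n+1)_+}(\fs_n\times0),
\]
where $\Delta_n$ is the diagonal.

If $n\geq 3$, the image equals $Q_{k,n}$ by Proposition~\ref{prop:compare}. For $n=2$, let $Z$ be the span of the elements $z(x,x')=[x,x'-\bar x']=[x,x']-\omega(x,x')t$. We have $Z\subseteq V_{3,2}$. Moreover $(1+\tau)z(x,x')=[x-\bar x,x'-\bar x']$ lies in $V_{4,2}$, and $V_{3,2}$ is $\tau$-invariant. Thus
\begin{equation}\label{eq:two}
V_{k,2}\supseteq2^{(k-4)_+}(1+\tau)Z+2^{k-3}Z,
\end{equation}
and the right-hand side maps onto $Q_{k,2}$. Finally, $V_{k,1}$ lies in $Q_{k,1}$ and in the span of the $x-\bar x$. So it is spanned by the $2^{k-2}(x-\bar x)$, which belong to it by Proposition~\ref{prop:exp}.

These images contribute to $R_k$ in~\eqref{eq:order} as follows. Degree $1$ contributes $h$. Degree $n\geq 2$ contributes $0$, $\ell_n$ or $2\ell_n$ according as $k<2n-1$, $k=2n-1$ or $k\geq 2n$. The total is $M_k$.

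It remains to show that $[N_{k,2}:N_{k+1,2}]=2^\eps$. Recall that $\fn_2=\Z t$. If $m\geq 1$, then $t$ has infinite order modulo $\Gamma_3$, so $N_{k,2}=0$, and \eqref{eq:two} is an equality. If $m=0$, then $B$ is the quotient of $B_2(\Sigma_{g,1})$ by a subgroup of $\Gamma_2(P_2(\Sigma_{g,1}))$. So $V_{k,2}$ is the image of the corresponding group for $\Sigma_{g,1}$, and \eqref{eq:two} is again an equality. In this case $Z\cap\fn$ is generated by $\sum_iz(a_i,b_i)=-(g+1)t$. Projecting~\eqref{eq:two} to each factor of $\fs\times\fs$ gives $N_{k,2}=2^{k-3}(g+1)\Z t$.
\end{proof}

\section{The ranks of the lower central quotients}\label{sec:ranks}

\subsection{Low degrees}

\begin{proof}[Proof of Theorem~\ref{th:main}(c)]
We compute $N_{k,n}$ for $k\leq 7$. Since $g\geq 2$, every letter lies outside some handle.

\smallskip\noindent\emph{Degree $3$.} By~\eqref{eq:lie}, for $u,v,y\in H$,
\begin{equation}\label{eq:three}
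[\delta_u,[\delta_v,y]]=[u,[v,y]]-\omega(u,v)[y,t]+\omega(u,y)[v,t].
\end{equation}
The kernel of $H^{\otimes3}\to\fs_3$ is spanned by the tensors $u\otimes v\otimes v$, the cyclic sums of tensors $u\otimes v\otimes y$, and, if $m=0$, the tensors $u\otimes\sum_ia_i\otimes b_i$. The trilinear map~\eqref{eq:three} vanishes on the first kind. It vanishes on the third because $\sum_i[\delta_{a_i},b_i]=(g-1)t$. On a cyclic sum it takes the value $-2\sum_{\mathrm{cyc}}\omega(u,v)[y,t]$. Hence $E\cap\fn_3\subseteq2\fn_3$.

If the letter $y$ lies outside the handle $\{a,b\}$, then $[y,t]=-[\bar a,[\delta_b,y]]\in D_2$. So $\fp_3\subseteq D_2$, and consequently $\fp_4\subseteq D_3$. By Proposition~\ref{prop:compare}, $N_{k,n}=\Phi_k\cap\fn_n$ for $n=3,4$. Now \eqref{eq:cap} gives $N_{k,3}=2^{(k-4)_+}\fn_3$. Thus degree $3$ contributes $0$ to $R_3$, and $h$ to $R_k$ for all $k\geq 4$.

\smallskip\noindent\emph{Degree $4$.} The group $\fn_4$ is spanned by the words $uv$, with the single relation $\eps\Omega=0$. Let $\fa$ be the span of the $uv-vu$. Then $\fn_4/\fa$ is free of rank $h(h+1)/2$. By~\eqref{eq:action}, $\fa$ is the kernel of $1+\tau$ on $\fn_4$, so $E\cap\fn_4\subseteq\fa$ by~\eqref{eq:anti}. Let $\fn^0\supseteq\fa$ be the kernel of the map $\fn_4\to\Z_2$ given by $uv\mapsto\omega(u,v)$.

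The degree $4$ part of $D_2$ is spanned by the $[\delta_x,\fp_3]$ and the $[x,D_1\cap\fp_3]$. Since $\fp_3\subseteq D_1+\fn_3$ and $x=\delta_x-\bar x$, the group $D_2\cap\fn_4$ is spanned by $E\cap\fn_4$, the elements $[\delta_u,[v,t]]=uv-vu$, and the elements $[\bar x,[\delta_u,[\delta_v,y]]]$. By~\eqref{eq:three}, the last of these is congruent modulo $\fa$ to
\begin{equation}\label{eq:four}
\omega(x,y)\,uv-\omega(x,v)\,uy+\omega(u,v)\,yx-\omega(u,y)\,vx ,
\end{equation}
which lies in $\fn^0$. We make two choices in~\eqref{eq:four}.
\begin{itemize}
\item Take $(x,y)=(a_j,b_j)$, and letters $u,v$ outside the $j$th handle. This gives $uv+\omega(u,v)b_ja_j$.
\item Take $u$ and $v$ in different handles, $y=u$, and $x$ the other letter in the handle of $u$. This gives $\pm uv$.
\end{itemize}
Modulo $\fa+2\fn_4$, these elements generate $\fn^0$. So~\eqref{eq:cap} gives
\[
N_{k,4}=\fn_4\ \ (k\leq5),\qquad N_{6,4}=\fn^0,\qquad 2\fn^0\subseteq N_{7,4}\subseteq\fa+2\fn^0 .
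\]

We claim that $\fa\subseteq\Phi_7$. If the letters $u,v$ do not form a handle, then $uv-vu\in(1-\tau)\fn^0\subseteq\Phi_7$. For a handle $\{a,b\}$, put $\xi=[\delta_a,b]=-[\delta_b,a]=[a,b]+t$. By~\eqref{eq:lie}, $[\bar a,\xi]=[\bar b,\xi]=0$. Therefore
\[
[[\delta_a,\delta_b],\xi]=[b,[a,\xi]]-[a,[b,\xi]]=-[[a,b],t]=ba-ab,
\]
and the left-hand side has weight $7$. This proves the claim, so $N_{7,4}=\fa+2\fn^0$. Thus degree $4$ contributes $0$, $0$, $1$ and $h(h+1)/2$ to $R_3$, $R_4$, $R_5$ and $R_6$.

\smallskip\noindent\emph{Degrees at least $5$.} We have $\fp_4\subseteq\Phi_5$, so $[\delta_x,\fp_4]\subseteq\Phi_7$. Given $x\in X$, choose a handle $\{a,b\}$ not containing $x$. Then $\fp_4\subseteq\Phi_6+\Z[a,[b,t]]$, and
\[
[x,[a,[b,t]]]=[a,[x,[b,t]]]+[[\delta_x,a],[b,t]]\in\Phi_7,
\]
because $xb\in\fn^0\subseteq\Phi_6$ and $[b,t]\in\Phi_4$. Hence $\fp_n\subseteq\Phi_7$ for all $n\geq 5$, and these degrees contribute nothing to $R_3,\ldots,R_6$. The result follows from Proposition~\ref{prop:count}.
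\end{proof}

\subsection{High degrees}

For $k\geq2$, put $S_k=\sum_{n\geq 3}\log_2[\fn_n:N_{k+1,n}]$. Then $S_2=0$, and Proposition~\ref{prop:count} becomes
\begin{equation}\label{eq:S}
R_k=M_k+\eps+S_k-S_{k-1}.
\end{equation}
We bound $S_k$ by finding generators of $\fn$ of large weight. Fix $j$ with $1\leq j\leq g$. To each word $w$ in $X$, of length $|w|$, we attach an index $i(w)\leq j$ as follows. If one of the first $j$ handles is disjoint from $w$, take the index of such a handle. Otherwise, if some $b_i$ with $i\leq j$ is absent from $w$, take such an $i$. Otherwise, take the $i\leq j$ for which the last occurrence of $b_i$ in $w$ comes first.

We define recursively a family $\mathcal G$ of elements of $\fn$, each with an assigned weight. Below, $w$ is a word, $i\leq j$ and $\nu\in\mathcal G$.
\begin{enumerate}[(i)]
\item $\Theta(w)=[\bar a_{i(w)},e(w,b_{i(w)})]$, of weight $2|w|+2$.
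\item $[\bar a_i,[\tau e(w,b_i),\nu]]$, of weight $\wt(\nu)+2|w|+2$.
\item $[\bar a_i,\nu]$, of weight $\wt(\nu)+1$.
\item $[\tau e(w,b_i),\nu]$, of weight $\wt(\nu)+2|w|+1$, provided that $w$ contains every $b_l$ with $l\leq j$ and $l\neq i$.
\end{enumerate}
An element of $\mathcal G$ of weight $k$ lies in $\Phi_k$.

\begin{lem}\label{lem:gen}
The family $\mathcal G$ generates the Lie ring $\fn$. In degrees at most $j+1$, the elements obtained by using only (i) and (ii) suffice.
\end{lem}

\begin{proof}
It is enough to span $\fn/[\fn,\fn]$. Let $w$ be a word, and put $a=a_{i(w)}$ and $b=b_{i(w)}$. For any word $w'$, put $v(w')=\ad(w')b$, regarded as an element of $T$. By~\eqref{eq:action}, $\bar a$ and $\tau e(w',b)$ act on $\fn/[\fn,\fn]$ as right multiplication by $-a$ and by $-v(w')$.

Using~\eqref{eq:lie} and induction on the number of brackets, we may write
\[
e(w,b)=\ad(w)b+\ad(\alpha)b+\ad(\beta)t .
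\]
Here $\alpha$ and $\beta$ are non-commutative polynomials in $X$ and $t$, every monomial of $\alpha$ contains $t$, and $\beta=0$ if $a$ does not occur in $w$. Modulo $[\fn,\fn]$, a monomial $w_1tw_2$ of $\alpha$ containing $t$ once contributes $-w_1v(w_2)$, and the other monomials of $\alpha$ contribute $0$. The derivation $\ad\bar a$ sends $b$ to $t$ and kills the other letters of $X$. So in $\fn/[\fn,\fn]$,
\[
\Theta(w)=w-\sum_{w=w'bw''}w'\,v(w'')+\sum\pm\,w_1\,v(w_2)\,a-\beta_0\,a,
\]
where $\beta_0$ is obtained from $\beta$ by setting $t=0$.

The words $w'$, $w_1$ and those of $\beta_0$ are shorter than $w$, so by induction they lie in the span of $\mathcal G$. By the choice of $i(w)$, each $w''$ satisfies the condition in~(iv). The last three terms are therefore combinations of elements of types (iv), (ii) and (iii), and $w$ lies in the span of $\mathcal G$. If $|w|<j$, then neither $a$ nor $b$ occurs in $w$, and only the terms of type~(ii) remain.
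\end{proof}

It follows that $\fn$ is spanned by the basic Lie monomials in $\mathcal G$. Let $f(s)=\sum_{\nu\in\mathcal G}s^{\wt(\nu)}$. The number of basic monomials of weight $i$ is at most the coefficient of $s^i$ in $1/(1-f(s))$. A monomial of weight $i\leq k$ and degree $n\geq3$ has order at most $2^{k}$ modulo $N_{k+1,n}$, and one of weight greater than $k$ lies in $N_{k+1,n}$. Hence
\begin{equation}\label{eq:Sbound}
S_k\leq k\cdot\#\{\text{basic monomials of weight at most }k\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}(d)]
Take $j=k$ and put $r=\lfloor k/2\rfloor-1\geq 2$. Only degrees at most $k$ contribute to $S_{k-1}$ and $S_k$, so we may restrict $\mathcal G$ to types (i) and (ii). Then
\[
f(s)=\frac{s^2}{1-(h+k)s^2},\qquad\frac1{1-f(s)}=1+\frac{s^2}{1-(h+k+1)s^2}.
\]
So apart from the $h^r$ elements $\Theta(w)$ with $|w|=r$, there are only $O(h^{r-1})$ basic monomials of weight at most $2r+3$. Thus $S_{2r+1}=O(h^{r-1})$, and the degrees other than $n=r+2$ contribute $O(h^{r-1})$ to $S_{k-1}$ and to $S_k$.

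Every basic monomial of degree $n$ has weight at most $2n-2=2r+2$. So $\fn_n$ is spanned by $O(h^{r-1})$ elements together with the span $\fn'\subseteq\Phi_{2n-2}$ of these $\Theta(w)$. Let $\eta\in\{0,1\}$, and let $\fn_n^-$ be the kernel of $1+\tau$ on $\fn_n$. By Proposition~\ref{prop:compare}, \eqref{eq:anti} and~\eqref{eq:upper},
\begin{equation}\label{eq:sandwich}
2^\eta\bigl(2\fn'+(1-\tau)\fn'\bigr)+2^{2n}\fn_n\ \subseteq\ N_{2n-1+\eta,\,n}\ \subseteq\ 2^\eta\bigl(2\fn_n+\fn_n^-\bigr).
\end{equation}

The group $\fn_n$ has rank at most $h^r+O(h^{r-1})$. It maps onto the degree $r$ part of $T/(\eps\Omega)$, which is the span of the $h^r$ words modulo $O(h^{r-2})$ relations. Hence $\rk\fn_n=h^r+O(h^{r-1})$, and the kernel of this map has rank $O(h^{r-1})$. Up to sign, $\tau$ reverses the words, and at most $h^{r-1}$ of them are palindromes. So both $\rk(\fn_n/\fn_n^-)$ and $\dim\fn_n/(2\fn_n+(1-\tau)\fn_n)$ equal $h^r/2+O(h^{r-1})$.

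By~\eqref{eq:sandwich}, it follows that $S_{2r+2+\eta}=(\eta+\frac12)h^r+O(h^{r-1})$ whenever $2r+2+\eta\leq k$. We conclude by~\eqref{eq:S}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(e)]
For $n\geq 3$ we have $V_{3,n}=\fp_n$, and $V_{2n+1,n}\subseteq2\fp_n$ by Proposition~\ref{prop:compare}. So $R_3+\cdots+R_{2n}\geq\rk\fp_n$ by~\eqref{eq:order}. As $\fp$ contains the free Lie ring on $X$, whose degree $n$ part has rank asymptotic to $h^n/n$, we obtain $\rho\geq\sqrt h$.

For the upper bound, note that $\limsup M_k^{1/k}\leq\sqrt h$. Let $c>0$ and $s=(h+c)^{-1/2}$. If $f(s)<1$, then \eqref{eq:S} and~\eqref{eq:Sbound} give $\rho^2\leq h+c$. The sum of $s^{2|w|+2}$ over all words is $s^2/(1-hs^2)=1/c$. Cutting a word at the first occurrence of each of $j-1$ prescribed letters, we see that the sum of $s^{2|w|+1}$ over the words containing all of them is
\[
\Psi=\frac{s}{1-hs^2}\prod_{i=1}^{j-1}\frac{is^2}{1-(h-i)s^2}=\frac{\sqrt{h+c}}{c}\prod_{i=1}^{j-1}\frac{i}{c+i}.
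\]
By the definition of $\mathcal G$, we have $f(s)=c^{-1}\sum_{l\geq0}\theta^l$, where $\theta=j(c^{-1}+s+\Psi)$. So $f(s)<1$ whenever
\[
\frac{j+1}{c}+\frac{j}{\sqrt{h+c}}+j\Psi<1 .
\]
Take $j=1$ and $c=4\sqrt h+4$, so that $\sqrt{h+c}=\sqrt h+2$. The left-hand side then decreases with $h$, and is less than $0.86$ for $h=2$. Thus $\rho\leq\sqrt h+2$.

If $m=0$ and $g\geq2$, take $j=\lceil\log_2g\rceil$ and $c=4j$. The first term is at most $1/2$. The other two tend to $0$ as $g\to\infty$, since $j\Psi\leq5^{1-j}\sqrt{h+c}$. So $\rho^2\leq2g+4\lceil\log_2g\rceil$ for all large $g$.
\end{proof}

\section{The one-holed torus}\label{sec:torus}

Let $\Sigma=\Sigma_{1,1}$, $X=\{a,b\}$ and $\lambda_k=\lambda_k(B)$. We first reduce Theorem~\ref{th:torus} to the study of the lower $2$-central series.

\begin{lem}\label{lem:lambda}
For all $k\geq 3$, $R_k=\dim\lambda_k/\lambda_{k+1}-3$.
\end{lem}

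\begin{proof}
For $k\geq 2$, put $C_k=\Gamma_k\langle t^{2^{k-2}}\rangle$ and $\Lambda_k=C_k\langle a^{2^{k-1}},b^{2^{k-1}}\rangle$. Then $\Lambda_k\subseteq\lambda_k$, $C_2=\Gamma_2$ and $\Lambda_2=\lambda_2$. We use Proposition~\ref{prop:exp} and the identity $[u^2,v]=[u,[u,v]][u,v]^2$. A first induction on $k$ gives $[B,C_k]\subseteq\Gamma_{k+1}$ and $C_k^2\subseteq C_{k+1}$. A second gives $[B,\Lambda_k]\subseteq C_{k+1}$ and $\Lambda_k^2\subseteq\Lambda_{k+1}$. Hence $\Lambda_k=\lambda_k$.

Now $a$ and $b$ are independent modulo $\Gamma_2$, and $t$ has infinite order modulo $\Gamma_3$. So for $k\geq 3$ we have $\lambda_k\cap\Gamma_3=\Gamma_k$, and the image of $\lambda_{k+1}$ in $B/\Gamma_3$ has index $8$ in that of $\lambda_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:torus}]
As in the treatment of the torus in~\cite{BGeG}, put $\alpha=a\sigma$ and $\beta=b\sigma$. The relations of $B$ say that $\sigma$ commutes with $p=\alpha^2$ and $q=\beta^2$, and that $\alpha\beta=\sigma\beta\alpha\sigma$. Put $r=[\alpha,q]$ and $c=[p,q]$, and write $u(v)=uvu^{-1}$. We claim that conjugation acts as follows:
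\[
\begin{array}{c|ccc}
 & p & q & r\\ \hline
\alpha & p & rq & cr^{-1}\\
\beta & r^{-1}p & q & r^{-1}c\\
\sigma & p & q & cr^{-1}
\end{array}
\]
The value of $\alpha(r)$ follows from $\alpha^2(q)=pqp^{-1}$. Let $\gamma=\alpha\beta\sigma^{-1}=\sigma\beta\alpha$. Multiplying these two expressions in both orders gives $\gamma^2=rqp=\sigma\beta(p)\,q$. Also $\alpha\beta(p)=\sigma\beta\alpha\sigma(p)=\sigma\beta(p)$. So $\alpha\beta(p)=\sigma\beta(p)=rc^{-1}p=\alpha(r^{-1}p)$, which gives $\beta(p)$ and then $\sigma(r)$. Finally, $\beta(r)$ follows from $\beta^2(p)=qpq^{-1}$.

The same table defines endomorphisms of the abstract free group on $p,q,r$. By substitution, $\sigma$ is invertible, and $\alpha^2$ and $\beta^2$ are the conjugations by $p$ and $q$. Likewise, both $\alpha\beta$ and $\sigma\beta\alpha\sigma$ send $p$, $q$, $r$ to $rp'$, $rq$, $(rp')r(rp')^{-1}$, where $p'=qpq^{-1}$. Thus $B$ acts on this free group, and $p,q,r\in B$ act as conjugation by the corresponding letters. Hence $F=\langle p,q,r\rangle$ is a normal subgroup of $B$, free of rank $3$. The quotient $G=B/F$ is $\Z_2*\Z_2*\Z_2$, generated by $\alpha$, $\beta$ and $\gamma$.

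Give $p,q,r$ the weights $2,2,3$. We claim that $F\cap\lambda_k=F_k$. Since $p,q\in\lambda_2$ and $r\in\lambda_3$, (F2) gives $F_k\subseteq\lambda_k$. Conversely, let $B$ act on the power series ring of $F$. By the table, $\varphi-1$ raises weights by at least $1$ for every $\varphi\in B$. Since $\varphi^2-1=2(\varphi-1)+(\varphi-1)^2$, it raises them by at least $k$ if $\varphi\in\lambda_k$. On the other hand, if $u\in F_i\setminus F_{i+1}$, the initial form of $u-1$ does not commute with all three variables. So for $\varphi=u$, the operator $\varphi-1$ raises some weight by exactly $i$. This proves the claim.

The subgroup $F'$ of index $2$ in $G$ is free on $\alpha\beta$ and $\beta\gamma$, and conjugation by $\beta$ inverts both. By (F3), $\lambda_k(G)=\lambda_k(F')$ for all $k\geq 2$. So by (F2), $\dim\lambda_k/\lambda_{k+1}=n_1+\cdots+n_k$, where $n_j$ is the total number of basic commutators of weight $j$ in $F$ and in $F'$, the generators of $F'$ having weight $1$. By Witt's formula,
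\[
\prod_{j\geq1}(1-s^j)^{n_j}=(1-2s^2-s^3)(1-2s)=(1+s)(1-s-s^2)(1-2s).
\]
Hence $\sum_{d\mid j}dn_d=(-1)^j+L_j+2^j$. M\"obius inversion and Lemma~\ref{lem:lambda} complete the proof.
\end{proof}

\section{Partitioned braid groups of the sphere and the projective plane}\label{sec:part}

We use the following results of~\cite[Chapter~6]{DPS}. Let $n\geq 3$, and let $S$ be a non-compact connected surface that is planar or non-orientable. Then $\Gamma_2(B_n(S))=\Gamma_3(B_n(S))$. The Abelianisation of $B_n(S)$ is $H_1(S)\oplus\langle\sigma\rangle$, where the projection to $H_1(S)$ adds up the strands. The half twist $\sigma$ has infinite order there if $S$ is planar, and order $2$ otherwise. As in~\cite{DPS}, we pass to a quotient in which the braids on the block of size $n$ commute. We then analyse this quotient as a group extension.

\begin{proof}[Proof of Theorem~\ref{th:part}]
(a) Let $S$ be the complement of two points in $\RP$. By~\cite{VB}, $B_2(\RP)$ has order $16$, and the configuration space of two points in $\RP$ has trivial second homotopy group. So $B_{2,n}(\RP)$ is an extension of $B_2(\RP)$ by $B_n(S)$. The kernel of $B_n(S)\to H_1(S)\cong\Z^2$ is characteristic. Dividing by it, we obtain a quotient $G$ of $B_{2,n}(\RP)$ and an exact sequence
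\[
1\longrightarrow\Z^2\longrightarrow G\longrightarrow B_2(\RP)\longrightarrow1 .
\]
The groups $G/2^j\Z^2$ are finite $2$-groups, so $G$ is residually nilpotent. If its lower central series stopped, $G$ would be nilpotent. The finite group $B_2(\RP)$ would then act unipotently on $\Z^2$, and hence trivially. But a half twist exchanges the classes of loops around the two punctures, and these are linearly independent in $H_1(S)$. So the series of $G$ does not stop, and neither does that of $B_{2,n}(\RP)$.

(b) Let $\mathcal B$ be either of the two groups. The space of $2$-element subsets of $\Sph$ deformation retracts onto the space of antipodal pairs. Both this space and $\RP$ may be identified with $SO(3)/O(2)$. Thus $\mathcal B$ is the fundamental group of the bundle $SO(3)\times_{O(2)}C_n(S)$, where $C_n(S)$ is the space of $n$-element subsets of $S$. Here $S$ is an open annulus in the case of the sphere, and an open M\"obius band in the case of $\RP$.

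The connecting map $\pi_2(SO(3)/O(2))\to\pi_1(O(2))=\Z$ has image $2\Z$. So $\mathcal B$ is an extension of $\Z_2$ by $B_n(S)/\langle\zeta^2\rangle$, where $\zeta$ is the braid traced out by a full rotation. The image of $\Gamma_2(B_n(S))$ lies in every term of the lower central series of $\mathcal B$. Dividing by it does not change the lower central quotients, and gives an extension $G$ of $\Z_2$ by the Abelian group $A=B_n(S)^{\mathrm{ab}}/\langle2\zeta\rangle$.

Place the $n$ points evenly on the core circle of $S$, and let $u$ be the class of the rotation that moves each point to the next. It projects to a generator of $H_1(S)$, so $B_n(S)^{\mathrm{ab}}=\Z u\oplus\langle\sigma\rangle$. We have $\zeta=nu$ for the annulus, and $\zeta=2nu$ for the M\"obius band. Thus $u$ has order $2n$ or $4n$ in $A$, respectively.

The generator of $\Z_2$ acts on $A$ through an element of $O(2)\setminus SO(2)$. This sends $u$ to $-u$. It fixes $\sigma$, because it preserves the orientation of the annulus, and because $\sigma=-\sigma$ for the M\"obius band. Therefore $\Gamma_k(G)=\langle2^{k-1}u\rangle$ for all $k\geq 2$. These groups decrease by a factor of $2$ at each step until $k-1$ reaches $v_2(2n)$, respectively $v_2(4n)$, and are constant from then on.
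\end{proof}

\end{document}
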